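\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbI}{{\mathbb{I}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\hatt}{\widehat}
\newcommand{\wti}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Green's matrices for singular finite difference systems]{On Green's
Matrices for Singular Finite Difference Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
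\subjclass[2020]{Primary 34B20, 39A70; Secondary 34B27, 39A06}
\keywords{Discrete Hamiltonian systems, Weyl disks, Wronskians,
Green's matrices}

\begin{abstract}
We give a short, self-contained proof of the theorem of Clark and Gesztesy
on the Green's matrix of a singular Hamiltonian difference system. One
Wronskian formula yields both the nonhomogeneous equation and the boundary
conditions, on the whole line and on half-lines, for arbitrary points of
the limiting Weyl disks.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note returns to the Weyl--Titchmarsh theory of discrete Hamiltonian
systems developed by Clark and Gesztesy \cite{CG04}. Their principal result,
\cite[Theorem 3.1]{CG04}, builds a kernel $K$ on $\bbZ\times\bbZ$ from two
half-line Weyl--Titchmarsh matrices and asserts the following: \\
$(i)$ The rows of $K$ are square summable with respect to the weight of the
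system. \\
$(ii)$ For every square summable right-hand side, $K$ produces a solution of
the nonhomogeneous system. \\
$(iii)$ This solution is square summable. \\
The proof of $(ii)$ in \cite{CG04} reduces the claim to four block equations.
It then shows that they are consistent by a chain of substitutions, which
requires the individual blocks of the Weyl solutions to be invertible. For
$(iii)$ the reader is referred to the continuous case.

We first recall the related literature. The continuous model is due to Hinton
and Shaw \cite{HS81}--\cite{HS84} (see also \cite{At64}, \cite{KR74}).
Half-line theories for Hamiltonian and symplectic difference systems can be
found in \cite{CZ10}, \cite[Sect.\ 4]{CZ15}, \cite{LS17}, \cite{Sh06},
\cite{Ze22}, and versions on time scales in \cite{An10}, \cite{SZ11}. The
shortest earlier route to $(ii)$ that we know has two stages. One inverts the
matrix of Wronskians to obtain identities for products of solutions taken in
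the opposite order. One then inserts the kernel into the equation and applies
these identities row by row. This is how the Green's matrix of a
matrix-valued Jacobi operator is verified in \cite[Sect.\ 2]{CGR05}; a recent
account for coupled Schr\"odinger equations is \cite{LLR26}. The same
inversion underlies the variation of constants formula used in \cite{LS17}.

The proof given here omits both stages. To describe it, let $m\in\bbN$, let
$A(k),B(k)\in\bbC^{2m\times 2m}$ and $\rho(k)\in\bbC^{m\times m}$ for
$k\in\bbZ$, and put
\begin{equation}\label{1.1}
(\calS_\rho y)(k)=\begin{pmatrix}\rho(k)y_2(k+1)\\ \rho(k-1)y_1(k-1)
\end{pmatrix},\quad y=\begin{pmatrix}y_1\\ y_2\end{pmatrix},\quad
\calL_z=\calS_\rho-zA-B,\quad z\in\bbC.
\end{equation}
The Hamiltonian system is $\calL_z\psi=0$, and the nonhomogeneous system is
\begin{equation}\label{1.2}
\calL_z y=Af.
\end{equation}
The boundary conditions at $\pm\infty$ concern the Wronskians of $y$ with the
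two Weyl solutions at $\bar z$. For the sequence $y$ produced by $K$, these
Wronskians are tails of convergent series (cf.\ \eqref{3.8}). This is the
usual way to check the boundary conditions. Our point is that the same
formula already contains \eqref{1.2}: its first difference says that the
vector $(\calL_zy-Af)(k)$ is orthogonal to a basis of $\bbC^{2m}$. Thus the
kernel is never inserted into the equation, no reversed product identity is
needed, and no block of a solution is inverted.

The kernels and the theorems are those of \cite{CG04}, and the tools are
classical. In particular, $(iii)$ is obtained by the familiar combination of
Green's formula and truncation (cf.\ \cite[Lemma 4.2]{HS83},
\cite[Lemma 2.1]{KR74}), which we write out in full. Our contribution is the
shortcut just described. No cited result is used in the proofs.

Section \ref{s2} introduces Wronskians and the limiting Weyl disks and proves
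the one lemma we need. Section \ref{s3} proves the whole-line theorem, and then
obtains the boundary conditions, uniqueness, and the half-line versions from
the same computation.

\section{Wronskians and Weyl Disks for Finite Difference \\ Hamiltonian
Systems}\label{s2}

For a square matrix $M$ we write $\Im(M)=(M-M^*)/(2i)$. We fix $k_0\in\bbZ$
and set $\bbI_+=\{k\in\bbZ\,|\,k>k_0\}$ and
$\bbI_-=\{k\in\bbZ\,|\,k\le k_0\}$. For $\bbI\subseteq\bbZ$, the space
$\ell^2_A(\bbI)$ consists of all $f\colon\bbI\to\bbC^{2m}$ with
\[
\|f\|_{\bbI}^2=\sum_{k\in\bbI}f(k)^*A(k)f(k)<\infty.
\]
For a sequence $y$ of $2m\times r$ matrices with $m\times r$ blocks $y_1,y_2$,
and with $I_m$ the identity matrix in $\bbC^m$, let
\[
\hatt y(k)=\begin{pmatrix}y_1(k)\\ y_2(k+1)\end{pmatrix},\quad
J=\begin{pmatrix}0&I_m\\ -I_m&0\end{pmatrix},\quad
I_\rho=\begin{pmatrix}\rho&0\\ 0&\rho\end{pmatrix},\quad J_\rho=I_\rho J.
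\]

\begin{hypothesis}\label{h2.1}
$(i)$ For all $k\in\bbZ$ one has $A(k)\ge0$, $B(k)=B(k)^*$, and $\rho(k)>0$,
and the upper right $m\times m$ block $zA_{1,2}(k)+B_{1,2}(k)$ of
$zA(k)+B(k)$ is invertible for all $z\in\bbC$. \\
$(ii)_\pm$ For all $z\in\bbC$, every nontrivial $\bbC^{2m}$-valued solution of
$\calL_z\psi=0$ satisfies $0<\|\psi\|_{\bbI_\pm}\le\infty$.
\end{hypothesis}

Part $(i)$ is assumed throughout. Conditions $(ii)_\pm$ are implied by the
definiteness condition of \cite{CG04}, which requires positivity on every
interval containing at least two points.

The system $\calL_z\psi=0$ is a three-term recursion for the list
\[
\dots,\ \psi_1(k-1),\ \psi_2(k),\ \psi_1(k),\ \psi_2(k+1),\ \dots
\]
Its outer coefficients are, up to sign, $\rho$, $zA_{1,2}+B_{1,2}$, and
$(\bar zA_{1,2}+B_{1,2})^*$, all of which are invertible. So any two neighbors
in the list may be prescribed, and they determine the solution. In other
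words, for each $k\in\bbZ$,
\begin{equation}\label{2.1}
\text{$\psi\mapsto\psi(k)$ and $\psi\mapsto\hatt\psi(k)$ map the solution
space bijectively onto $\bbC^{2m}$.}
\end{equation}

Define the Wronskian and the associated Hermitian form by
\begin{align*}
W_k(v,y)&=\hatt v(k)^*J_\rho(k)\hatt y(k)
=v_1(k)^*\rho(k)y_2(k+1)-v_2(k+1)^*\rho(k)y_1(k),\\
Q_k(y)&=(2i)^{-1}W_k(y,y).
\end{align*}
Green's formula
\[
W_k(v,y)-W_{k-1}(v,y)=v(k)^*(\calS_\rho y)(k)-(\calS_\rho v)(k)^*y(k)
\]
holds because both sides consist of the same four terms. We use it in two
forms:
\begin{align}
W_k(v,y)-W_{k-1}(v,y)&=v(k)^*(\calL_zy)(k)
&&\text{if }\calL_{\bar z}v=0,\label{2.2}\\
Q_k(y)-Q_{k-1}(y)&=\Im(z)(y^*Ay)(k)+\Im(y^*Af)(k)
&&\text{if }\calL_zy=Af.\label{2.3}
\end{align}
In \eqref{2.2} the sequence $y$ is arbitrary.

Next, fix $\alpha\in\bbC^{m\times2m}$ with $\alpha\alpha^*=I_m$ and
$\alpha J\alpha^*=0$. Let $\Theta(z)$ and $\Phi(z)$ be the $2m\times m$
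solutions of $\calL_z\psi=0$ with
\[
\hatt\Theta(z,k_0)=I_\rho(k_0)^{-1/2}\alpha^*,\quad
\hatt\Phi(z,k_0)=I_\rho(k_0)^{-1/2}J\alpha^*,
\]
and put $U(z;M)=\Theta(z)+\Phi(z)M$ for $M\in\bbC^{m\times m}$. The initial
values do not depend on $z$, and they give
\begin{equation}\label{2.4}
W_{k_0}(\Theta,\Theta)=W_{k_0}(\Phi,\Phi)=0,\quad
W_{k_0}(\Phi,\Theta)=-W_{k_0}(\Theta,\Phi)=I_m.
\end{equation}
Hence, using \eqref{2.2} for the second identity,
\begin{equation}\label{2.5}
Q_{k_0}(U(z;M))=-\Im(M),\quad
W_k\big(U(\bar z;N^*),U(z;M)\big)=N-M,\quad k\in\bbZ.
\end{equation}

\begin{definition}\label{d2.2}
For $z\in\bbC\backslash\bbR$, the \emph{limiting Weyl disk} $\calD_\pm(z)$ is
the set of all $M\in\bbC^{m\times m}$ such that
\begin{equation}\label{2.6}
\pm\Im(z)\,Q_k(U(z;M))\le0\ \text{ for all }k\in\bbZ.
\end{equation}
\end{definition}

For a single $k$ with $\pm(k-k_0)>0$, the inequality in \eqref{2.6} defines
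the Weyl disk of the interval between $k_0$ and $k$. By \eqref{2.3},
$\Im(z)Q_k(U(z;M))$ is nondecreasing in $k$, so only large values of $\pm k$
matter in \eqref{2.6}. Thus $\calD_\pm(z)$ is the intersection of these closed
disks, as in \cite{CG04}.\footnote{The functional $E_k(M)$ of \cite{CG04} is
$2\operatorname{sgn}((k-k_0)\Im(z))\,Q_k(U(z;M))$. This is the sign used there
to prove the Herglotz and nesting properties; the display defining $E_k(M)$ in
the arXiv version carries the opposite sign.}

\begin{lemma}\label{l2.3}
Let $z\in\bbC\backslash\bbR$, $\eta=\Im(z)$, $M\in\calD_\pm(z)$, and
$U=U(z;M)$. Then
\begin{equation}\label{2.7}
\sum_{k\in\bbI_\pm}U(k)^*A(k)U(k)\le\pm\eta^{-1}\Im(M),
\end{equation}
and $M^*\in\calD_\pm(\bar z)$.
\end{lemma}
\begin{proof}
By \eqref{2.3} and \eqref{2.5}, the sum of $U^*AU$ over $k_0<k\le n$ (resp.,
$n<k\le k_0$) equals $\pm\eta^{-1}[\Im(M)+Q_n(U)]$. So \eqref{2.6} gives
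\eqref{2.7}.

The second claim is a standard fact about indefinite inner products (cf.\
\cite{Bo74}), proved as follows. Fix $k$. The Hermitian form $q$ on
$\bbC^{2m}$ with matrix $\pm\eta(2i)^{-1}J_\rho(k)$ has $m$ positive
eigenvalues, so it cannot be nonpositive on a subspace of dimension $m+1$. By
\eqref{2.6} it is nonpositive on the $m$-dimensional range $X$ of
$\hatt U(k)$. Let $V=U(\bar z;M^*)$. By \eqref{2.5}, each $\xi$ in the range of
$\hatt V(k)$ is $q$-orthogonal to $X$. If $q(\xi,\xi)<0$, then $\xi\notin X$
and $q$ is nonpositive on $X+\bbC\xi$, which is impossible. Therefore
$\pm\eta\,Q_k(V)\ge0$, which is \eqref{2.6} for $\bar z$ and $M^*$.
\end{proof}

\section{Green's Matrices and Boundary Conditions on the Whole Line \\ and on
Half-Lines}\label{s3}

We begin with the whole line and assume all of Hypothesis \ref{h2.1}. Let
$z\in\bbC\backslash\bbR$, $\eta=\Im(z)$, and $M_\pm\in\calD_\pm(z)$. By
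\eqref{2.7} and $(ii)_\pm$ one has $\pm\eta^{-1}\Im(M_\pm)>0$. Hence $M_--M_+$
has a definite imaginary part and is invertible. Put
\[
U_\pm=\begin{pmatrix}u_{\pm,1}\\ u_{\pm,2}\end{pmatrix}=U(z;M_\pm),\quad
V_\pm=U(\bar z;M_\pm^*),\quad \omega=(M_--M_+)^{-1}.
\]
Then \eqref{2.5} reads
\begin{equation}\label{3.1}
W_k(V_\pm,U_\pm)=0,\quad W_k(V_\mp,U_\pm)=\pm\omega^{-1},\quad k\in\bbZ.
\end{equation}
These relations show that the $2m$ columns of $V_+$ and $V_-$ are linearly
independent solutions. By \eqref{2.1}, therefore,
\begin{equation}\label{3.2}
\big(V_+(k)\ \ V_-(k)\big)\ \text{ and }\
\big(\hatt V_+(k)\ \ \hatt V_-(k)\big)\ \text{ are invertible for all }
k\in\bbZ.
\end{equation}

The following is \cite[Theorem 3.1]{CG04}. There $V_\pm(k)$ is written
$U_\pm(\bar z,k)$, and $M_\pm$ is taken on the boundary of $\calD_\pm(z)$. We
need neither this restriction nor a limit point or limit circle assumption.

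\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1}, let $z\in\bbC\backslash\bbR$ and
$M_\pm\in\calD_\pm(z)$, and define
\begin{equation}\label{3.3}
K(z,k,\ell)=\begin{cases}
U_+(k)\,\omega\,V_-(\ell)^*, & k>\ell,\\[1mm]
\begin{pmatrix}u_{+,1}(k)\,\omega\,V_-(k)^*\\
u_{-,2}(k)\,\omega\,V_+(k)^*\end{pmatrix}, & k=\ell,\\[4mm]
U_-(k)\,\omega\,V_+(\ell)^*, & k<\ell.
\end{cases}
\end{equation}
$(i)$ For every $k\in\bbZ$,
\begin{equation}\label{3.4}
\sum_{\ell\in\bbZ}K(z,k,\ell)A(\ell)K(z,k,\ell)^*<\infty.
\end{equation}
$(ii)$ For every $f\in\ell^2_A(\bbZ)$, the series
\begin{equation}\label{3.5}
y(k)=\sum_{\ell\in\bbZ}K(z,k,\ell)A(\ell)f(\ell),\quad k\in\bbZ,
\end{equation}
converges absolutely, and $\calS_\rho y=(zA+B)y+Af$ on $\bbZ$. \\
$(iii)$ This solution lies in $\ell^2_A(\bbZ)$, and
\begin{equation}\label{3.6}
\|y\|_{\bbZ}\le|\Im(z)|^{-1}\|f\|_{\bbZ}.
\end{equation}
\end{theorem}
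\begin{proof}
$(i)$ By Lemma \ref{l2.3}, $M_\pm^*\in\calD_\pm(\bar z)$. So \eqref{2.7},
applied at $\bar z$, shows that the columns of $V_\pm$ lie in
$\ell^2_A(\bbI_\pm)$. This gives \eqref{3.4}.

$(ii)$ By the Cauchy--Schwarz inequality, \eqref{3.5} and the series
\[
F_-(k)=\sum_{\ell\le k}V_-(\ell)^*A(\ell)f(\ell),\quad
F_+(k)=\sum_{\ell>k}V_+(\ell)^*A(\ell)f(\ell)
\]
converge absolutely. By \eqref{3.3}, the upper block row of $K(z,k,\ell)$ and
the lower block row of $K(z,k+1,\ell)$ together form
$\hatt U_+(k)\omega V_-(\ell)^*$ if $\ell\le k$, and
$\hatt U_-(k)\omega V_+(\ell)^*$ if $\ell>k$. Hence
\begin{equation}\label{3.7}
\hatt y(k)=\hatt U_+(k)\,\omega F_-(k)+\hatt U_-(k)\,\omega F_+(k),
\end{equation}
and \eqref{3.1} gives
\begin{equation}\label{3.8}
W_k(V_\pm,y)=\mp F_\pm(k),\quad k\in\bbZ.
\end{equation}
Subtracting the same identity at $k-1$ and using \eqref{2.2}, we find
\[
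V_\pm(k)^*(\calL_zy)(k)=V_\pm(k)^*A(k)f(k).
\]
By \eqref{3.2}, $\calL_zy=Af$.

$(iii)$ For $n\in\bbN$ let $\Delta_n=\{k\in\bbZ\,|\,-n<k\le n\}$, and let
$y^{(n)}$ be given by \eqref{3.5} with $f$ replaced by zero outside
$\Delta_n$. By \eqref{3.7}, $\hatt y^{(n)}(\pm n)$ lies in the range of
$\hatt U_\pm(\pm n)$, so $\pm\eta\,Q_{\pm n}(y^{(n)})\le0$ by \eqref{2.6}.
Summing \eqref{2.3} over $\Delta_n$ and multiplying by $\eta$ yields
\[
\eta^2\|y^{(n)}\|_{\Delta_n}^2
+\eta\,\Im\sum_{k\in\Delta_n}y^{(n)}(k)^*A(k)f(k)
=\eta\,Q_n(y^{(n)})-\eta\,Q_{-n}(y^{(n)})\le0.
\]
By the Cauchy--Schwarz inequality,
$|\eta|\,\|y^{(n)}\|_{\Delta_n}\le\|f\|_{\bbZ}$. Since $y^{(n)}(k)\to y(k)$
for each $k$, Fatou's lemma gives \eqref{3.6}.
\end{proof}

The proof of $(ii)$ is unchanged if $Af$ is replaced by any finitely supported
sequence. Thus it also gives
$(\calL_zK(z,\cdot,\ell))(k)=\delta_{k,\ell}I_{2m}$.

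We next read off the boundary conditions (cf.\ \cite[Theorem 3.4]{CG04}). Let
$N(z,\pm\infty)$ be the space of solutions of $\calL_z\psi=0$ that lie in
$\ell^2_A(\bbI_\pm)$. We take the limit point condition at $\pm\infty$ in the
form $\dim N(z,\pm\infty)=m$, which is the form used in the proof of that
theorem.

\begin{theorem}\label{t3.2}
In the setting of Theorem \ref{t3.1}, $y$ is the only solution of \eqref{1.2}
on $\bbZ$ that satisfies the two conditions
\begin{equation}\label{3.9}
\lim_{k\to\pm\infty}W_k(V_\pm,y)=0.
\end{equation}
If $\dim N(z,\pm\infty)=m$, then the condition at $\pm\infty$ holds for every
solution of \eqref{1.2} that lies in $\ell^2_A(\bbI_\pm)$.
\end{theorem}
\begin{proof}
Since $F_\pm(k)\to0$ as $k\to\pm\infty$, \eqref{3.8} gives \eqref{3.9}. Let
$y+w$ be another solution, so that $\calL_zw=0$. By \eqref{2.2}, both
$W_k(V_+,w)$ and $W_k(V_-,w)$ are constant in $k$. If $y+w$ satisfies
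\eqref{3.9}, both constants vanish, and $\hatt w(k)=0$ for all $k$ by
\eqref{3.2}.

If $\dim N(z,\pm\infty)=m$, then the columns of $U_\pm$ span this space by
\eqref{2.7}. So $y+w\in\ell^2_A(\bbI_\pm)$ implies $w=U_\pm\xi$ for some
$\xi\in\bbC^m$, and $W_k(V_\pm,w)=0$ by \eqref{3.1}.
\end{proof}

Finally, we treat the half-lines (cf.\ \cite[Theorems 3.5--3.8]{CG04}). Only
one of the matrices $M_\pm$ is now given, and $\Phi$ takes the place of the
other Weyl solution. Define $K_\pm$ by \eqref{3.3} with the replacements
\begin{equation}\label{3.10}
\begin{aligned}
(U_-,V_-,\omega)&=(\Phi(z),\Phi(\bar z),I_m) &&\text{for }K_+,\\
(U_+,V_+,\omega)&=(\Phi(z),\Phi(\bar z),-I_m) &&\text{for }K_-,
\end{aligned}
\end{equation}
and put $\wti\alpha=\alpha I_\rho(k_0)^{1/2}$.

\begin{theorem}\label{t3.3}
Fix one of the two signs and assume parts $(i)$ and $(ii)_\pm$ of Hypothesis
\ref{h2.1}. Let $z\in\bbC\backslash\bbR$, $M_\pm\in\calD_\pm(z)$, and
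$f\in\ell^2_A(\bbI_\pm)$. Then
$\sum_{\ell\in\bbI_\pm}K_\pm(z,k,\ell)A(\ell)K_\pm(z,k,\ell)^*<\infty$ for
every $k$, and
\[
y(k)=\sum_{\ell\in\bbI_\pm}K_\pm(z,k,\ell)A(\ell)f(\ell)
\]
solves \eqref{1.2} on $\bbI_\pm$. Moreover,
$\|y\|_{\bbI_\pm}\le|\Im(z)|^{-1}\|f\|_{\bbI_\pm}$ and
\begin{equation}\label{3.11}
\wti\alpha\,\hatt y(k_0)=0,\quad\lim_{k\to\pm\infty}W_k(V_\pm,y)=0.
\end{equation}
The equation on $\bbI_\pm$ and \eqref{3.11} determine $\hatt y(k)$ for
$\pm(k-k_0)\ge0$, that is, all values of $y$ that enter the equation. If
$\dim N(z,\pm\infty)=m$, the second condition in \eqref{3.11} may be replaced
by $y\in\ell^2_A(\bbI_\pm)$.
\end{theorem}
\begin{proof}
By \eqref{2.2} and \eqref{2.4}, the replacements \eqref{3.10} preserve
\eqref{3.1}, and hence \eqref{3.2}. Extend $f$ by zero to $\bbZ$. The series
$F_\mp(k)$, which is the one containing $\Phi(\bar z)$, then has finitely many
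nonzero terms, and $F_\mp(k_0)=0$. So parts $(i)$ and $(ii)$ of the proof of
Theorem \ref{t3.1} apply, with $\ell$ restricted to $\bbI_\pm$. Since
$W_{k_0}(\Phi(\bar z),v)=\wti\alpha\,\hatt v(k_0)$ for every sequence $v$,
formula \eqref{3.8} gives \eqref{3.11}.

In part $(iii)$, take $n>|k_0|$ and sum over $\Delta_n\cap\bbI_\pm$. The
boundary term at $\mp n$ is then replaced by $Q_{k_0}(y^{(n)})$. This term
vanishes by \eqref{2.4}, because \eqref{3.7} places $\hatt y^{(n)}(k_0)$ in
the range of $\hatt\Phi(z,k_0)$.

For the last two claims, let $\calL_zw=0$ on $\bbI_\pm$. By the recursion
preceding \eqref{2.1}, the values $\hatt w(k)$, $\pm(k-k_0)\ge0$, are those of
a solution on $\bbZ$. The proof of Theorem \ref{t3.2} now applies, with the
Wronskian against $\Phi(\bar z)$ evaluated at $k_0$ instead of at $\mp\infty$.
\end{proof}

\begin{remark}\label{r3.4}
On the left half-line, \cite{CG04} considers the case $f(k_0)=0$; we impose
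the equation at $k_0$ as well, since it connects $\hatt y(k_0)$ to the
remaining values. We also note that the blocks of $\Phi$ can be singular. For
instance, if $\alpha=(0\ \ I_m)$, the lower block of $\Phi(z,k_0+1)$ vanishes.
The whole-line proof carries over to half-lines without exceptional sites
because it inverts no such block.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An10} D.~R.~Anderson, {\it Titchmarsh--Sims--Weyl theory for complex
Hamiltonian systems on Sturmian time scales}, arXiv:1001.3912 (2010).

\bibitem{At64} F.~V.~Atkinson, {\it Discrete and Continuous Boundary
Problems}, Academic Press, New York, 1964.

\bibitem{Bo74} J.~Bogn\'ar, {\it Indefinite Inner Product Spaces}, Springer,
Berlin, 1974.

\bibitem{CG04} S.~Clark and F.~Gesztesy, {\it On Weyl--Titchmarsh theory for
singular finite difference Hamiltonian systems}, J. Comput. Appl. Math.
{\bf 171}, 151--184 (2004). Theorem numbers refer to arXiv:math/0312177.

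\bibitem{CGR05} S.~Clark, F.~Gesztesy, and W.~Renger, {\it Trace formulas and
Borg-type theorems for matrix-valued Jacobi and Dirac finite difference
operators}, J. Diff. Eqs. {\bf 219}, 144--182 (2005).

\bibitem{CZ10} S.~Clark and P.~Zem\'anek, {\it On a Weyl--Titchmarsh theory
for discrete symplectic systems on a half line}, Appl. Math. Comput.
{\bf 217}, 2952--2976 (2010).

\bibitem{CZ15} S.~Clark and P.~Zem\'anek, {\it On discrete symplectic systems:
Associated maximal and minimal linear relations and nonhomogeneous problems},
J. Math. Anal. Appl. {\bf 421}, 779--805 (2015).

\bibitem{HS81} D.~B.~Hinton and J.~K.~Shaw, {\it On Titchmarsh--Weyl
$M(\lambda)$-functions for linear Hamiltonian systems}, J. Diff. Eqs.
{\bf 40}, 316--342 (1981).

\bibitem{HS83} D.~B.~Hinton and J.~K.~Shaw, {\it Hamiltonian systems of limit
point or limit circle type with both endpoints singular}, J. Diff. Eqs.
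{\bf 50}, 444--464 (1983).

\bibitem{HS84} D.~B.~Hinton and J.~K.~Shaw, {\it On boundary value problems
for Hamiltonian systems with two singular points}, SIAM J. Math. Anal.
{\bf 15}, 272--286 (1984).

\bibitem{KR74} V.~I.~Kogan and F.~S.~Rofe-Beketov, {\it On square-integrable
solutions of symmetric systems of differential equations of arbitrary order},
Proc. Roy. Soc. Edinburgh {\bf 74A}, 1--40 (1974).

\bibitem{LLR26} H.~Liu, J.~Lei, and Z.~Ren, {\it Exact construction and
uniqueness of the coupled-channel Green's function}, arXiv:2604.00471 (2026).

\bibitem{LS17} Y.~Liu and Y.~Shi, {\it Regular approximations of spectra of
singular discrete linear Hamiltonian systems with one singular endpoint},
arXiv:1701.06727 (2017).

\bibitem{Sh06} Y.~Shi, {\it Weyl--Titchmarsh theory for a class of discrete
linear Hamiltonian systems}, Linear Algebra Appl. {\bf 416}, 452--519 (2006).

\bibitem{SZ11} R.~\v{S}imon Hilscher and P.~Zem\'anek, {\it Weyl--Titchmarsh
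theory for time scale symplectic systems on half line}, Abstr. Appl. Anal.
{\bf 2011}, Article ID 738520, 41 pp.

\bibitem{Ze22} P.~Zem\'anek, {\it Resolvent and spectrum for discrete
symplectic systems in the limit point case}, Linear Algebra Appl. {\bf 634},
179--209 (2022).

\end{thebibliography}
\end{document}
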